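\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand*{\D}{{\rm d}}
\newcommand*{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the screening of moving bodies in DHOST theories evading gravitational wave constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moving bodies in the subclass of degenerate higher-order scalar-tensor (DHOST)
theories whose gravitons are luminal and stable. Matter tends to drag the scalar field
along with it, whereas the screened exterior can change the velocity of the scalar only
by an amount of the order of the escape velocity. We show that these two properties are
incompatible for a fast body. A homogeneous sphere of radius $R$ moving through the scalar
with a large speed $w$ admits no quasi-static solution unless $\beta=Xf_X/f$ satisfies
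$|\beta|\lesssim 30|\alpha_B-\alpha_M|H_0R/w$. For a sufficiently fast body of arbitrary
shape and density, almost the same bound follows from the absence of gradient instabilities.
The derivation is nonperturbative and imposes no symmetry on the field, and the dependence
on $R/w$ is optimal. A body with the size and orbit of Ceres requires
$|\beta|\lesssim 10^{-14}|\alpha_B-\alpha_M|$, whether or not the theory is tuned to
reproduce general relativity around a source at rest. This improves on the bound from
spherical collapse by about ten orders of magnitude.
\end{abstract}
\maketitle

\section{Introduction}

The joint observation of GW170817 and GRB 170817A~\cite{GW} showed that gravitational
waves travel at the speed of light, and removed many scalar-tensor models of dark
energy~\cite{afterGW}. Degenerate higher-order scalar-tensor (DHOST)
theories~\cite{DHOST} can pass this test while keeping derivative couplings to the
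curvature. Around a spherical source their Vainshtein mechanism generically fails only
inside matter~\cite{breaking}. If one also forbids the decay of gravitons into dark
energy~\cite{decay}, one is left with
\begin{align}
{\cal L}=G_2(\phi,X)-G_3(\phi,X)\Box\phi+f(\phi,X){\cal R}
+\frac{3f_X^2}{2f}\phi^\mu\phi_{\mu\sigma}\phi^{\sigma\nu}\phi_\nu ,
\label{lag}
\end{align}
where ${\cal R}$ is the Ricci scalar, indices on $\phi$ denote covariant derivatives, and
$X=-\phi_\mu\phi^\mu/2$. The departure from the Horndeski class is measured by
$\beta:=Xf_X/f$.

Screening in the theory~\eqref{lag} was worked out for a spherical source by Hirano,
Kobayashi, and Yamauchi~\cite{HKY} and by Crisostomi, Lewandowski, and
Vernizzi~\cite{CLV}. They found that the exterior agrees with general relativity only
after a tuning, and that the interior has a different gravitational constant. The
Hulse-Taylor pulsar then limits $\beta$ to a few times $10^{-3}$, and without the tuning
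the Cassini experiment gives $\beta\lesssim10^{-5}$. The strongest bound that we know of
is due to Takadera, Hiramatsu, and Kobayashi~\cite{THK}. They required that a real
solution exist throughout spherical collapse, and obtained $\beta<10^{-7}$ for the
fiducial braiding $\alpha_B=-2\times10^{-3}$. Real solutions can be lost in a similar way
for the cubic Galileon in deep voids~\cite{voids}. Kobayashi and Takadera~\cite{KT}
recently treated small static deviations from spherical symmetry and found that the
multipoles are poorly screened. Separately, instabilities induced by gravitational waves
require $|\alpha_B|\lesssim10^{-2}$~\cite{CTVY}.

In all of these studies of screening the center of the source is at rest with respect to
the scalar field. For an ordinary Galileon this is harmless, because a constant gradient
can be added to any solution~\cite{HNS}. For $\beta\neq0$ matter couples to the gradient
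itself and this freedom is lost. In this paper we ask whether the screened solution
survives when the source moves. We adopt the criterion of Ref.~\cite{THK}, namely that a
solution should exist, and show that it fails for a fast body unless $\beta$ is extremely
small.

\section{Screening of moving bodies in DHOST theories without graviton decay}

\subsection{Field equation}

We use the weak-field, subhorizon, quasi-static approximation of Refs.~\cite{HKY,CLV}
and write $\phi=\phi_0(t)-\dot\phi_0S(t,\bm x)$. Then $\nabla S$ is the local velocity of
the rest frame of the scalar. We assume $\beta<1$ and define
\begin{align}
\bar\beta:=\frac{\beta}{1-\beta},\quad
\alpha:=\frac{\dot\phi_0^2G_{3X}}{2f^{1/2}},\quad
\xi:=\frac{f_\phi}{f^{1/2}},\quad
\zeta:=\frac{\dot\phi_0^2f_{\phi X}}{2f^{1/2}}.
\end{align}
In terms of $\tilde g_{\mu\nu}\propto fg_{\mu\nu}$, Eq.~\eqref{lag} is a cubic Horndeski
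theory. The potentials of $\tilde g_{\mu\nu}$ obey linear equations, and matter of density
$\rho$ feels the potential
$\tilde\Phi+\bar\beta(\tilde\Phi+\dot S+|\nabla S|^2/2)$ (see Sec.~IV\,C of
Ref.~\cite{CLV}). After the potentials are eliminated, the terms involving $S$ are
\begin{align}
{\cal L}_S=-\frac{\kappa}{4}|\nabla S|^2\nabla^2S-\frac{c_0}{2}|\nabla S|^2
-\bar\beta\rho\left(\dot S+\frac12|\nabla S|^2\right)-\nu\rho S .
\label{LS}
\end{align}
With $S_{ij}=\partial_i\partial_jS$ and $|S_{ij}|^2=S_{ij}S_{ij}$, the field equation is
\begin{align}
\kappa\,\sigma[S]+c_0\nabla^2S+\bar\beta\left[\dot\rho+\nabla\cdot(\rho\nabla S)\right]
=\nu\rho,\qquad
\sigma[S]:=\frac12\left[(\nabla^2S)^2-|S_{ij}|^2\right].
\label{full}
\end{align}
For a spherical source with enclosed mass $M$ it integrates to
$\kappa rS'^2+(c_0+\bar\beta\rho)r^2S'=(\nu M-\bar\beta\dot M)/4\pi$. This is the
quadratic equation of Ref.~\cite{HKY}, and the comparison gives
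\begin{align}
\kappa=\frac{4f^{1/2}\dot\phi_0(\alpha-3\beta\xi)}{1-\beta},\qquad
\nu=\frac{\dot\phi_0[\alpha+(1-2\beta)\xi-2\zeta]}{2f^{1/2}(1-\beta)^2}.
\end{align}
In the parameters of the effective theory of dark energy~\cite{CLV},
\begin{align}
\nu=-\frac{H\upsilon}{(1-\beta)^2},\qquad
\upsilon:=\alpha_B-\alpha_M(1-\beta)+\beta .
\label{upsilon}
\end{align}
We assume $c_0>0$, so that the background is stable, and $\kappa\nu>0$, so that the
screened solution for a source at rest is real. At the surface $r=R$ of such a source,
the exterior solution has $|S'|=u_0$, where
\begin{align}
u_0:=\left(\frac{\nu M}{4\pi\kappa R}\right)^{1/2}=\lambda v_{\rm esc},\qquad
\lambda^2:=\frac{\alpha+(1-2\beta)\xi-2\zeta}{4(\alpha-3\beta\xi)} .
\end{align}
Here $v_{\rm esc}=(2G_NM/R)^{1/2}$ and $G_N=1/[16\pi f(1-\beta)]$. The tuning found in
Ref.~\cite{HKY} is $\lambda=1$. We do not impose it.

Let us now consider a body of total mass $M$ that is contained in $r\le R$ and moves with
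velocity $\bm V$, so that $\dot\rho=-\bm V\cdot\nabla\rho$. It may also spin about a
symmetry axis. Replacing $S$ by $S+\bm V\cdot\bm x$ removes $\dot\rho$ from
Eq.~\eqref{full}, and $\nabla S$ becomes the velocity of the scalar relative to the body.
We divide by $\kappa$, and reverse the sign of $S$ if $\kappa<0$, to obtain
\begin{align}
\sigma[S]+\nabla\cdot[(c+b)\nabla S]=n,\qquad
c:=\frac{c_0}{|\kappa|},\quad b:=\frac{\bar\beta\rho}{|\kappa|},\quad
n:=\frac{\nu\rho}{\kappa}\ge0 .
\label{eq}
\end{align}
The tensor $T_{ij}[S]:=\delta_{ij}\nabla^2S-S_{ij}$ is divergence free, and
$2\sigma[S]=\partial_i(T_{ij}\partial_jS)$. Since also
$2\sigma[S]=\partial_i\partial_j(\partial_iS\partial_jS)-\nabla^2|\nabla S|^2$, we have
\begin{align}
\int\psi\,\sigma[S]=-\frac12\int T_{ij}[\psi]\,\partial_iS\,\partial_jS
\label{weak}
\end{align}
for any compactly supported $\psi$. Neither side changes when a linear function is added
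to $S$.

We consider Eq.~\eqref{eq} in a ball $r\le L$, with any $L\ge4R$. By a solution we mean a
Lipschitz function that is smooth for $r>R$ and satisfies Eq.~\eqref{eq} in the sense of
Eq.~\eqref{weak}. This allows $\nabla S$ to jump at a sharp surface, as it does for a
source at rest. In vacuum Eq.~\eqref{eq} reads $(\nabla^2S+c)^2=|S_{ij}|^2+c^2$, so
$\nabla^2S+c$ cannot change sign there. This is the observation of Nicolis and
Rattazzi~\cite{NR}. We keep the sign of the cosmological background, for which
\begin{align}
\nabla^2S+c=\left(|S_{ij}|^2+c^2\right)^{1/2}\qquad(r>R).
\label{branch}
\end{align}

The environment will enter only through two averages at $r=L$. Let $\av{\cdots}$ be the
mean over the sphere of radius $r$, and put
\begin{align}
U(r):=\av{\partial_rS},\qquad \bm W(r):=\av{\nabla S}.
\end{align}
We define the speed $w$ of the body relative to the ambient scalar, and a speed $u$, by
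\begin{align}
w:=|\bm W(L)|,\qquad
u^2:=\max\left\{u_0^2,\ \frac{LU(L)^2+cL^2U(L)}{R},\ 10^6c^2R^2\right\}.
\label{wu}
\end{align}
For an isolated body we let $L\to\infty$ with $\nabla S=-\bm V+{\cal O}(r^{-2})$ and
$S_{ij}={\cal O}(r^{-3})$, up to the sign reversal just mentioned. Gauss's law then gives
$cL^2U(L)\to u_0^2R$. Hence $w=|\bm V|$ and $u=u_0$, provided that $cR\le10^{-3}u_0$.
This last condition says that the body lies well inside its Vainshtein radius.

In the derivations we use units in which $R=u=1$. Then
\begin{align}
c\le10^{-3},\qquad \int n\le4\pi,\qquad
B:=\int b=\frac{4\pi\bar\beta u_0^2}{|\nu|Ru},
\label{units}
\end{align}
where the last expression is written in the original units.

\subsection{Exterior region}

We begin with estimates that follow from the vacuum equation, whatever happens in the
interior. Equation~\eqref{branch} implies
\begin{align}
\nabla^2S\ge0,\qquad |S_{ij}|\le\nabla^2S+c,\qquad T_{ij}+c\,\delta_{ij}\ge0 .
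\label{vac}
\end{align}
The right-hand side of Eq.~\eqref{branch} is a convex, rotationally invariant function of
$S_{ij}$. (Convexity of this kind is basic to the theory of Hessian equations~\cite{CNS}.)
Since $\av{S}$ is the average of $S$ over all rotations, Jensen's inequality gives
$\sigma[\av S]+c\nabla^2\av S\ge0$, that is, $(rU^2+cr^2U)'\ge0$. By Eq.~\eqref{wu},
$rU^2+cr^2U\le1$ for $1<r\le L$. We also have $\av{T_{rr}+c}=2U/r+c\ge0$. Therefore
\begin{align}
-\frac{cr}{2}\le U(r)\le r^{-1/2}.
\label{U}
\end{align}

Let $\bm Z(r):=3\av{S\hat{\bm r}}/r$, which is the mean of $\nabla S$ over the ball of
radius $r$. Projecting $\nabla^2S$ and $T_{rr}=\nabla^2S-\partial_r^2S$ onto the dipole,
we find
\begin{align}
\bm W=\bm Z+\frac r3\bm Z',\qquad
\av{\hat{\bm r}\,\nabla^2S}=\bm W',\qquad
\av{\hat{\bm r}\,(T_{rr}+c)}=\frac23\bm Z'.
\end{align}
For a nonnegative function $g$ one has $|\av{\hat{\bm r}g}|\le\av{g}$. Hence
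$|\bm W'|\le U'+2U/r$ and $|\bm W-\bm Z|\le U+cr/2$. Integrating the first inequality with
Eq.~\eqref{U} gives
\begin{align}
|\bm W(r)-\bm W(L)|\le4r^{-1/2}-U(r).
\label{W}
\end{align}
Adding the second and letting $r\to1$, we arrive at
\begin{align}
|\bm Z(1)-\bm W(L)|\le4+\frac c2<4.1 .
\label{stiff}
\end{align}
Thus no source can change the mean velocity of the scalar in $r<R$ by more than $4.1u$.

We next bound the same velocity weighted by mass. Equation~\eqref{U} gives
$\int_2^4r^2\av{\nabla^2S}\D r=[r^2U]_2^4\le8+4c$. By Eq.~\eqref{vac} there is then a
radius $r_1\in(2,4)$ at which
\begin{align}
r_1^2\av{|S_{ij}|}\le4+18c\le4.02 .
\label{good}
\end{align}
On a sphere of radius $r$, a region with area fraction $\epsilon$ has perimeter at least
$4\pi r[\epsilon(1-\epsilon)]^{1/2}$. Applying this to the level sets of a function $g$,
and using the coarea formula and Minkowski's inequality, one obtains the Sobolev
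inequality $\av{(g-\av g)^2}^{1/2}\le r\av{|\nabla_\parallel g|}$, where
$\nabla_\parallel$ is the tangential gradient. We apply it to the components of $\nabla S$
and combine them with Minkowski's inequality. With $\bm a:=\bm W(r_1)$, the result is
\begin{align}
\av{|\nabla S-\bm a|^2}^{1/2}\le r_1\av{|S_{ij}|}\le\frac{4.02}{r_1}\qquad(r=r_1).
\label{L2}
\end{align}

Choose a unit vector $\bm e$ and a constant $C$ with $r_1<C<\min\{4,3r_1-4\}$, and let
\begin{align}
\psi=\max\{\bm e\cdot\bm x-C,\ 3(r-r_1)\}\quad(r\le r_1),\qquad \psi=0\quad(r>r_1).
\end{align}
This function is convex for $r<r_1$. It equals $\bm e\cdot\bm x-C$ in a neighborhood of
$r\le1$, and $3(r-r_1)$ just inside $r=r_1$. Consequently $T_{ij}[\psi]$ is the sum of a
nonnegative measure and the surface term
$-3\delta(r-r_1)(\delta_{ij}-\hat r_i\hat r_j)$. The kinks of $\psi$ lie where $S$ is
smooth, so $\psi$ may be used in Eq.~\eqref{weak}. The function
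$\Sigma:=S+cr^2/4-\bm a\cdot\bm x$ satisfies
$\sigma[\Sigma]=n+3c^2/4-\nabla\cdot(b\nabla S)$, and so
\begin{align}
\bm e\cdot\int b\nabla S+\int\psi\left(n+\frac{3c^2}{4}\right)
=-\frac12\int T_{ij}[\psi]\,\partial_i\Sigma\,\partial_j\Sigma
\le\frac32\oint_{r_1}|\nabla_\parallel\Sigma|^2\le4\pi\times24.25 .
\end{align}
In the last step we used $|\nabla_\parallel\Sigma|\le|\nabla S-\bm a|$ and Eq.~\eqref{L2}.
Since $\psi\ge-5$ in the body and $\psi\ge-8$ everywhere, the second integral on the left
is at least $-4\pi\times5.01$. As $\bm e$ is arbitrary, we conclude that
\begin{align}
\left|\int b\nabla S\right|\le120\pi .
\label{drag}
\end{align}
In the original units, the mass-weighted velocity of the scalar relative to the body is at
most $30(u/u_0)^2|\nu|R/|\bar\beta|$. Because $\nu$ is of the order of the Hubble rate,
even a very small $\beta$ forces the scalar to move with the body.

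\subsection{Homogeneous sphere}

For a homogeneous sphere of radius $R$, the volume average and the mass average coincide,
$\int b\nabla S=B\bm Z(1)$. Equations~\eqref{stiff} and~\eqref{drag} then give
$|B|(w-4.1)\le120\pi$. Restoring the units with Eq.~\eqref{units}, we obtain our first
result. \emph{For a homogeneous sphere with $w>4.1u$, a solution can exist only if}
\begin{align}
\frac{|\beta|}{1-\beta}\le30\left(\frac{u}{u_0}\right)^2\frac{|\nu|R}{w-4.1u}.
\label{main1}
\end{align}
This holds for either sign of $\beta$. It uses no symmetry of $S$ and no stability
condition in the interior.

The interior solution of Refs.~\cite{HKY,CLV}, with its modified gravitational constant,
arises when $b\gg u_0/R$, that is, when $\bar\beta\gg|\nu|R/u_0$. For an isolated sphere
with $w\gtrsim30u_0$, Eq.~\eqref{main1} excludes this whole regime.

\subsection{Interior region of a general body}

Let us now remove the assumptions of homogeneity, spherical shape, and a sharp surface. We
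take $\rho\ge0$ and $S$ to be smooth, assume $|\beta|\le1/10$, and define
\begin{align}
F:=\frac{4\pi R^3\rho_{\max}}{3M}\ge1 .
\end{align}
The two averages of $\nabla S$ no longer coincide, and we need the stability of the
interior to relate them.

By the continuity equation, the term $-\bar\beta\rho\dot S$ in Eq.~\eqref{LS} is equivalent
to $\bar\beta\rho\,\bm v\cdot\nabla S$, where $\bm v$ is the velocity of matter. In a
scalar wave of high frequency, matter therefore responds with
$\delta\bm v=-\bar\beta\nabla\delta S$. This changes the coefficient $\bar\beta\rho$ of the
gradient energy to $(\bar\beta+\bar\beta^2)\rho=\bar\beta\rho/(1-\beta)$. The condition for
the absence of gradient instabilities is
\begin{align}
E_{ij}:=T_{ij}+q\,\delta_{ij}\ge0,\qquad q:=c+\frac{b}{1-\beta}.
\label{stab}
\end{align}
Holding the matter fixed would give a stronger condition, so that case is covered as well.
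Since $S_{ij}=(\nabla^2S+q)\delta_{ij}-E_{ij}$ and ${\rm tr}\,E=2\nabla^2S+3q$, the
operator norm of the Hessian obeys
\begin{align}
\|S_{ij}\|\le\nabla^2S+2|q| .
\label{op}
\end{align}

We assume from now on that $w\ge10^4F$. Our first task is to show that
\begin{align}
\frac{|B|}{1-\beta}\le4\pi\times151 .
\label{B}
\end{align}
For $\beta\le0$ this is immediate. Integrating ${\rm tr}\,E\ge0$ over $r<1$ and using
$U(1)\le1$, we get $3|B|/(1-\beta)\le4\pi(2+c)$. For $\beta>0$ we proceed in three steps.

\emph{(i) Oscillation on the sphere $r=r_1$.} By Eqs.~\eqref{U} and~\eqref{W},
$a:=|\bm a|\ge w-3\ge9997F$. Let $s=S-\bm a\cdot\bm x$. Take any point of the sphere as
the pole $\vartheta=0$, and let $\gamma(\vartheta)$ be the azimuthal mean of $|\nabla s|$.
Then
\begin{align}
|s(\text{pole})-\av s|\le\frac{r_1}{2}\int_0^\pi(1+\cos\vartheta)\gamma\,\D\vartheta
\le r_1\int_0^\pi(|\gamma'|+\gamma)\sin\vartheta\,\D\vartheta
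\le4r_1^2\av{|S_{ij}|}\le16.1 .
\end{align}
Here we integrated by parts using
$1+\cos\vartheta=[\sin\vartheta(1+\cos\vartheta)]'+2\sin^2\vartheta$, and then used
Eqs.~\eqref{L2} and~\eqref{good}. Let $S_+$ be the maximum of $S$ on this sphere. By
Sard's theorem we can choose a regular value $S_*$ of $S$, just below the minimum on the
sphere, such that
\begin{align}
S_+-S_*\le2ar_1+33\le2.01\,ar_1 .
\label{osc}
\end{align}
We denote by $\Omega$ the region $\{r<r_1,\ S>S_*\}$.

\emph{(ii) Energy.} Equation~\eqref{eq} can be written as
$\partial_i(A_{ij}\partial_jS)=n$, with
\begin{align}
A_{ij}:=\frac12T_{ij}+(c+b)\delta_{ij}\ge\frac12E_{ij}+0.4\,q\,\delta_{ij}>0 ,
\label{A}
\end{align}
where we used $0<\beta\le1/10$. Since $n\ge0$, the maximum principle gives $S\le S_+$ for
$r\le r_1$. Let $\eta$ equal $1$ for $r\le1$ and fall linearly to $0$ at $r=r_1$. We
multiply the equation by $\eta^2(S-S_*)$ and integrate over $\Omega$:
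\begin{align}
\int_\Omega\eta^2A_{ij}\partial_iS\partial_jS
\le-2\int_\Omega\eta(S-S_*)A_{ij}\partial_i\eta\,\partial_jS .
\end{align}
By the Cauchy-Schwarz inequality, the integrand on the right contributes at most
$\eta^2A_{ij}\partial_iS\partial_jS+(S-S_*)^2\eta'^2A_{rr}$, and it vanishes for $r<1$.
Using $\av{A_{rr}}=U/r+c$ and Eqs.~\eqref{U} and~\eqref{osc}, we obtain
\begin{align}
J:=\int_{\Omega\cap\{r<1\}}A_{ij}\partial_iS\partial_jS
\le4\pi(2.01\,ar_1)^2\,\frac{r_1^{1/2}+cr_1^2}{r_1-1}\le4\pi\times44\,a^2 .
\label{J}
\end{align}

\emph{(iii) The slow region is small.} Write $P=|\nabla S|$ and $\bm k=\nabla S/P$, and
define
\begin{align}
h:=\min\{P,a\}^3,\qquad \bm Y:=h\,\bm k .
\end{align}
Both are Lipschitz functions of $\nabla S$ with constant $3a^2$. Put
$E_\parallel=E_{ij}k_ik_j$. Where $P<a$, we have
$\nabla\cdot\bm Y=P^2(3\nabla^2S+2q-2E_\parallel)$, and Eq.~\eqref{op} gives
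$|\nabla h|\le3P^2(\nabla^2S+2q)$. Where $P\ge a$, we have almost everywhere $\nabla h=0$
and $\nabla\cdot\bm Y=a^3(E_\parallel-q)/P\ge-a^2q$. In both cases
\begin{align}
|\nabla h|-\nabla\cdot\bm Y\le\min\{P,a\}^2\,(2E_\parallel+4q).
\label{point}
\end{align}
For $r<1$ the right-hand side is at most $10A_{ij}\partial_iS\partial_jS$, by
Eq.~\eqref{A}. In the shell $1<r<r_1$ it is at most $a^2(4\nabla^2S+10c)$, whose integral
is at most $4\pi\times33\,a^2$ by Eq.~\eqref{U}.

Now let $D=a^3-h$ in $\Omega$, $D=a^3$ in the rest of the ball $r<r_1$, and $D=0$ outside
this ball. The total variation of $D$, including its jumps, is
\begin{align}
\int|\nabla D|&=\int_\Omega|\nabla h|+\oint_{S=S_*}h+\oint_{r_1}(a^3-h)
\notag\\
&=\int_\Omega\left(|\nabla h|-\nabla\cdot\bm Y\right)
+\oint_{r_1}\bm Y\cdot\hat{\bm r}+\oint_{r_1}(a^3-h),
\end{align}
where the second line follows from the divergence theorem. Each of the last two integrals
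would vanish for $\nabla S=\bm a$. Each is therefore at most
$3a^2\oint_{r_1}|\nabla S-\bm a|\le4\pi\times48.3\,a^2$, by Eq.~\eqref{L2}. Together with
Eqs.~\eqref{J} and~\eqref{point}, this gives
\begin{align}
\int|\nabla D|\le4\pi(440+33+97)a^2=4\pi\times570\,a^2 .
\end{align}
Consider the part of the unit ball that lies outside $\Omega$ or has $P\le0.9a$, and let
$\epsilon$ be its volume fraction. There $D\ge0.271a^3$. The coarea formula and the
isoperimetric inequality give $\int|\nabla D|\ge4\pi\times0.271a^3\epsilon^{2/3}$. Hence
$\epsilon^{2/3}\le0.211/F$ and $F\epsilon\le0.1$, so this region holds at most one tenth
of the mass. Keeping only the remaining region in $J$ and using Eq.~\eqref{A}, we find
\begin{align}
0.4\times(0.9a)^2\times0.9\,\frac{B}{1-\beta}\le J\le4\pi\times44\,a^2 ,
\end{align}
which establishes Eq.~\eqref{B}.

We can now compare the two averages, for either sign of $\beta$. Equations~\eqref{U},
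\eqref{op}, and~\eqref{B} give $\int_{r<1}\|S_{ij}\|\le4\pi\times304$. A function $g$ with
zero mean on a convex domain of diameter $d$ satisfies
$\int|g|\le(d/2)\int|\nabla g|$~\cite{AD}. We apply this on the unit ball to
$g=\bm e\cdot[\nabla S-\bm Z(1)]$, with $\bm e$ along $\bm W(L)$. Since
$|b|\le3F|B|/4\pi$, we have $|\int bg|\le912F|B|$. Equation~\eqref{stiff} then yields
\begin{align}
\left|\int b\nabla S\right|\ge|B|(w-4.1-912F)\ge0.9|B|w .
\end{align}
Combining this with Eq.~\eqref{drag}, we obtain our second result. \emph{For
$|\beta|\le1/10$ and a body of any shape and smooth density with $w\ge10^4Fu$, a smooth
solution free of gradient instabilities can exist only if}
\begin{align}
\frac{|\beta|}{1-\beta}\le34\left(\frac{u}{u_0}\right)^2\frac{|\nu|R}{w}.
\label{main2}
\end{align}

\subsection{Existence below the bound}

Finally, we show that the dependence on $|\nu|R/w$ cannot be improved. Fix a smooth
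spherical density profile with $\rho(0)>0$, take $L=4R$, and use units in which
$R=u_0=1$. For $c=\beta=0$, Eq.~\eqref{eq} has the smooth solution $S_0$ with
$S_0'=U_0:=(r^{-1}\int_0^rnr^2\D r)^{1/2}$. The eigenvalues of $T_{ij}[S_0]$ are $2U_0/r$
and $(rn/U_0+U_0/r)/2$, which are strictly positive on the closed ball.

We look for $S=\bm w\cdot\bm x+s$, with $s=S_0$ at $r=L$. The equation becomes
\begin{align}
\sigma[s]+\nabla\cdot[(c+b)\nabla s]=n-\bm w\cdot\nabla b .
\end{align}
It depends smoothly on the parameters $cR/u_0$, $\bar\beta u_0/(|\nu|R)$, and
$\bar\beta\bm w/(|\nu|R)$. When they vanish, its linearization at $S_0$ is the uniformly
elliptic operator $T_{ij}[S_0]\partial_i\partial_j$. With Dirichlet data this operator is
invertible in H\"older spaces~\cite{GT}. By the implicit function theorem there is an
$\epsilon_0>0$, depending only on the profile, such that a solution close to
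$\bm w\cdot\bm x+S_0$ exists whenever
\begin{align}
cR<\epsilon_0u_0,\qquad |\bar\beta|<\epsilon_0\frac{|\nu|R}{|\bm w|+u_0}.
\end{align}
This solution is smooth, satisfies Eq.~\eqref{stab}, and has $u\simeq u_0$ and
$\bm W(L)\simeq\bm w$. The bound~\eqref{main2} is therefore optimal up to a numerical
factor.

\section{Constraints}

Let us put numbers into these results. We use Eq.~\eqref{upsilon} with
$H_0=2.2\times10^{-18}\,{\rm s}^{-1}$. In the allowed range of $\beta$ we may set
$\upsilon\simeq\alpha_B-\alpha_M$.

For an isolated body, $u=u_0$ and no further input is needed. Consider a homogeneous
sphere with the radius and escape velocity of Ceres, $R=470\,$km and
$v_{\rm esc}=0.51\,$km/s. Let it move at $370\,$km/s, the speed of the Sun relative to the
cosmic microwave background. For $\lambda\le10$, Eq.~\eqref{main1} gives
$|\beta|<10^{-16}|\upsilon|$.

In the solar system we have to specify the environment. On a circular orbit with speed
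$v$, the screened field of the Sun flows radially with speed $\sqrt2\lambda v$, so that
$w^2=(1+2\lambda^2)v^2$. An additional uniform flow can only increase the orbital average
of $w^2$. We take $L=r_{\rm orb}(M/M_\odot)^{1/3}$, where the fields of the body and of the
Sun have comparable second derivatives. Adding their spherical profiles there would give
$u=1.5u_0$, and we allow $u\le2u_0$. This is a matching assumption, which we have not
derived from a solution of the two-body problem. It says that the body does not disturb
the solar field by more than its own screened field at that distance.

For Ceres $v=17.9\,$km/s, and then $w-4.1u>17\,$km/s for every $\lambda$.
Equation~\eqref{main1} gives $|\beta|<7.3\times10^{-15}|\upsilon|$, or
\begin{align}
\left|\frac{Xf_X}{f}\right|\lesssim10^{-14}\,|\alpha_B-\alpha_M| .
\label{ceres}
\end{align}
For the fiducial parameters of Ref.~\cite{THK}, $\alpha_B=-2\times10^{-3}$ and
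$\alpha_M=0$, this is $|\beta|\lesssim2\times10^{-17}$, compared with $10^{-7}$ from
spherical collapse.

Equation~\eqref{main2} applies to small irregular bodies. Take a nonrotating asteroid at
$1\,$AU with $R=300\,$m, $F=2$, and $v_{\rm esc}=0.2\,$m/s. The condition $w\ge10^4Fu$
holds for every $\lambda$, and we find $|\beta|\lesssim3\times10^{-18}|\upsilon|$. This
stronger bound uses the effective theory far below the length
$(M_{\rm Pl}H_0^2)^{-1/3}\sim10^3\,$km at which it would be strongly coupled without
screening. One can avoid such short scales at little cost: a homogeneous sphere with the
mass and radius of the Moon, orbiting at $1\,$AU, gives
$|\beta|\lesssim2\times10^{-14}|\upsilon|$.

Like the bound of Ref.~\cite{THK}, these are consistency conditions and not fits to data.
They are derived for idealized bodies in vacuum whose density is stationary in the moving
frame. When they are violated, Eq.~\eqref{eq} has no solution or no stable one, and we
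have not determined how the full time-dependent system then evolves. For the cubic
Galileon in voids, the loss of the quasi-static solution appears to signal a real
instability~\cite{voids}.

\section{Conclusions}

We have extended the analysis of screening in DHOST theories with luminal and stable
gravitons from sources at rest to moving sources. The coupling $\beta$ makes a body drag
the scalar field [Eq.~\eqref{drag}], while the exterior equation allows the mean velocity
of the scalar to change by at most about four times $\lambda v_{\rm esc}$
[Eq.~\eqref{stiff}]. A fast body cannot meet both requirements unless $|\beta|$ is of
order $|\alpha_B-\alpha_M|H_0R/w$ or smaller. We derived this as a condition for existence
in the case of a homogeneous sphere, and as a condition for stability in the case of a
general body at higher speed. We also showed that the scaling is optimal.

The tuning that restores general relativity around a source at rest does not relax the
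resulting constraint~\eqref{ceres}. Our argument leaves open the theories with
$\kappa\simeq0$, which are conformally related to k-essence and lack the cubic
self-interaction. If the theory~\eqref{lag} relies on that interaction to screen moving
bodies, it must belong to the Horndeski class to about one part in $10^{14}$.

\end{document}
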